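\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\D}{\mathcal D}
\newcommand{\define}[1]{\textbf{#1}}

\title{Fixed points of pseudo-Anosov maps via first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aougab, Futer and Taylor showed that a strongly irreducible pseudo-Anosov map has Teichm\"uller translation length comparable to the logarithm of its number of fixed points. We give a short elementary proof with explicit constants. We also give a simpler proof of their formula for an arbitrary pseudo-Anosov map.
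\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of genus $g$ with $p$ punctures, no boundary, and Euler characteristic $\chi<0$. Put $\xi=3g-3+p$. Let $f\colon S\to S$ be a pseudo-Anosov homeomorphism with stretch factor $\lambda$, so that its Teichm\"uller translation length is $\ell_{\mathcal T}(f)=\log\lambda$. Aougab, Futer and Taylor \cite{AFT} determined $\log\#\Fix(f)$ up to errors that depend only on $S$. Here we reprove their theorem by simpler means, first for strongly irreducible maps and then in general.

\subsection*{Main results}

The map $f$ is \define{strongly irreducible} if $i(\gamma,f\gamma)>0$ for every essential simple closed curve $\gamma$. We write $A\prec B$ if $A\le CB+C$ for a constant $C=C(S)$, and $A\asymp B$ if also $B\prec A$. By convention $\log 0=0$.

\begin{theorem}\label{thm:main}
If $f$ is strongly irreducible, then
\[
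\frac{\lambda^{1/(2\xi+1)}}{132|\chi|}-13\;<\;\#\Fix(f)\;\le\;4|\chi|(\lambda+9).
\]
In particular, $\log\#\Fix(f)\asymp\ell_{\mathcal T}(f)$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{AFT}. An upper bound linear in $\lambda$ holds for every pseudo-Anosov map and was already known from Markov partitions \cite[Section 7.1]{AFT}. The substance is the lower bound, for which \cite{AFT} gives no explicit constants.

For the general statement, let $\lambda^\pm$ be the invariant foliations of $f$, and let $\ell_S(f)$ be its stable translation length on the arc and curve graph of $S$. Let $\D_f$ be the set of essential subsurfaces $Y$ that cannot be isotoped off $fY$. Write $[t]_K=t$ if $t\ge K$, and $[t]_K=0$ otherwise.

\begin{theorem}[{\cite[Theorem 1.4]{AFT}}]\label{thm:general}
There is $L=L(S)$ such that for all $K\ge L$ and every pseudo-Anosov $f$,
\[
\log\#\Fix(f)\asymp \ell_S(f)+\sum_{\langle f\rangle Y}[d_Y(\lambda^+,\lambda^-)]_K+\sum_{\langle f\rangle A}[\log d_A(\lambda^+,\lambda^-)]_K ,
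\]
with constants depending only on $S$ and $K$. The sums run over the $f$--orbits of proper non-annular subsurfaces $Y\in\D_f$ and of annuli $A\in\D_f$.
\end{theorem}

\subsection*{Maps without fixed points}

Wright asked whether a closed surface admits a fixed-point-free homeomorphism under which every curve and its image fill; see \cite[Question 1.5]{AFT}. As explained there, an example may be taken to be a strongly irreducible pseudo-Anosov map, and an effective estimate would reduce the question to a finite search in each genus. Theorem~\ref{thm:main} supplies such an estimate.

\begin{corollary}
A strongly irreducible pseudo-Anosov map without fixed points on a closed surface of genus $g$ satisfies $\log\lambda<(6g-5)\log\big(3432(g-1)\big)$.
\end{corollary}

\subsection*{Proof strategy and organization}

The only earlier proof we know is the original one; see \cite{Aougab} for a survey. It studies the veering triangulation of the surface punctured at its singularities, and compares both sides of Theorem~\ref{thm:main} with sums of subsurface distances. The general case needs a further distance formula to fill the punctures back in. We keep its first step, the ``fundamental lemma'' that crossings of a rectangle with its image produce fixed points, and reprove it in the form we need.

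Our proof of Theorem~\ref{thm:main} uses no subsurface projections. Flow part of a vertical segment $u$ horizontally until it has returned to $u$ twice. This gives a rectangle and an essential curve $\gamma$. If $f$ has few fixed points, then $f\gamma$ misses a fairly long subsegment of $u$, and we repeat the construction there. When $\lambda$ is large this can be done many times, and each new curve misses the images of all the earlier ones. Since each curve crosses its own image, we get a long chain of nested subsurfaces, which is impossible. Sections~\ref{sec:background}--\ref{sec:proof} contain the complete argument.

The same construction gives the lower bound in Theorem~\ref{thm:general}. The upper bound comes from comparing two train tracks attached to one rectangle. Both arguments take place on $S$ itself. They use four published results about subsurface projections, which are stated in Section~\ref{sec:tools}, and are carried out in Section~\ref{sec:general}. No result of \cite{AFT} is assumed.

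\section{Background}\label{sec:background}

Throughout, $N=\#\Fix(f)$. A \define{curve} is simple, closed, and neither null-homotopic nor peripheral. The word ``bounded'' and the symbols $C$ and $O(1)$ refer to constants depending only on $S$.

\subsection{The flat structure}

The invariant foliations give $S$ a singular flat metric in which $f$ stretches the horizontal direction by $\lambda$ and contracts the vertical direction by $\lambda$. We count punctures as singular points. A \define{prong} is a horizontal or vertical ray issuing from a singular point. We use the following classical facts \cite{FLP}.
\begin{itemize}
\item No leaf is closed or joins two singular points, and every infinite half-leaf is dense.
\item A loop transverse to the horizontal foliation is neither null-homotopic nor peripheral.
\item There are at most $6|\chi|$ prongs in each direction, and at most $2|\chi|$ singular points. This follows from the Euler--Poincar\'e formula.
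\end{itemize}
No regular fixed point lies on a prong, since $f$ would change its distance along the prong from the singular point. A \define{prong system} is a union of nondegenerate compact initial segments, one from each vertical prong.

A \define{rectangle} $R$ is a locally isometric map of $[0,w]\times[0,t]$ to the flat surface that respects the two directions and has no singular point in its interior. We call it \define{nonsingular} if its boundary has none either. Its \define{degree} is the largest number of preimages of a point. A \define{cross-section} is the image of some $[0,w]\times\{y\}$ or $\{x\}\times[0,t]$.

\subsection{Nested subsurfaces}

The next lemma is due to Bering, Conant and Gaster \cite{BCG}, who phrase it as a bound on the nested complexity length of the curve graph.

\begin{lemma}\label{lem:ladder}
Let $\gamma_1,\dots,\gamma_m$ and $\delta_1,\dots,\delta_m$ be curves with $i(\gamma_a,\delta_a)>0$ for all $a$, and $i(\gamma_b,\delta_a)=0$ for $a<b$. Then $m\le2\xi$.
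\end{lemma}

\begin{proof}
Let $F_a$ be the possibly disconnected subsurface filled by $\gamma_a,\dots,\gamma_m$, and let $F_{m+1}=\emptyset$. Take a maximal multicurve in $F_a$. Let $n_a\le 2\xi$ be its number of curves, where those not isotopic into $\partial F_a$ are counted twice.

A maximal multicurve in $F_{a+1}$ extends to one in $F_a$, and a curve counted twice for $F_{a+1}$ is counted twice for $F_a$. Hence $n_{a+1}\le n_a$. Equality would force the two subsurfaces to have the same boundary curves and the same non-annular components. But $\delta_a$ can be isotoped off $F_{a+1}$ and not off $F_a$. So $0=n_{m+1}<\dots<n_1\le2\xi$.
\end{proof}

\section{Rectangles and fixed points}\label{sec:rectangles}

We start with a version of the fundamental lemma \cite[Lemma 3.1]{AFT}.

\begin{lemma}[Crossings give fixed points]\label{lem:fixed}
Let $R$ be a nonsingular rectangle of degree at most $k$, with a vertical cross-section $v$ and a horizontal cross-section $h$. Then $\#(v\cap fh)\le k(N+12)$.
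\end{lemma}

\begin{proof}
Let $R$ have width $w$ and height $t$. A vertical segment of length $t/\lambda$ meets $fh$ at most $3k$ times. Indeed, the vertical cross-sections of $fR$ through these points have length $t/\lambda$, lie in a leaf segment of length at most $3t/\lambda$, and cover no point more than $k$ times. Likewise, a horizontal segment of length $w$ meets $v$ at most $3k$ times. So all but at most $12k$ points $z\in v\cap fh$ lie farther than $t/\lambda$ from the ends of $v$ and farther than $w$ from the ends of $fh$.

Fix a lift $\tilde R$ to the universal cover. Each such $z$ determines a lift $\tilde f$ for which $\tilde f\tilde h$ meets $\tilde v$ over $z$. Different points give different lifts, since $\tilde f\tilde h$ meets $\tilde v$ only once. By the choice of $z$, the intersection $\tilde R\cap\tilde f\tilde R$ has the width of $\tilde R$ and the height of $\tilde f\tilde R$. Thus $\tilde f$ carries a vertical strip of $\tilde R$ onto a horizontal strip by a map $(x,y)\mapsto(\phi(x),\psi(y))$, where $\phi^{-1}$ is a contraction of $[0,w]$ and $\psi$ is a contraction of $[0,t]$. So $\tilde f$ fixes a point of $\tilde R$.

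Distinct lifts have no common fixed point, and at most $kN$ points of $\tilde R$ lie over $\Fix(f)$. Hence there are at most $kN$ such points $z$.
\end{proof}

\begin{lemma}[Return rectangles]\label{lem:return}
Let $u$ be a vertical segment without singular points, and let $r\ge1$. There is a set of at most $10r|\chi|$ points of $u$ with the following property. Every compact segment $v\subset\inte u$ that avoids them is a side of a nonsingular rectangle of degree at most $2r+2$, whose horizontal cross-sections each meet $u$ exactly $r+1$ times.
\end{lemma}

\begin{proof}
Choose a side of $u$, and follow the horizontal leaf leaving each point on that side until its $r$th return to $u$. Exclude the points for which this path runs into a singular point or an endpoint of $u$. Each excluded point is among the first $r$ intersections with $u$ of a horizontal prong, or of one of the four horizontal rays from the endpoints of $u$. So there are at most $r(6|\chi|+4)\le10r|\chi|$ of them.

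Between excluded points the paths are parallel and sweep out a rectangle. A point of this rectangle is determined by its image in $S$, the direction of travel there, and the number of returns made so far. This bounds the degree by $2(r+1)$.
\end{proof}

\begin{lemma}\label{lem:curve}
Suppose a horizontal segment $h$ and a vertical segment $u$, both without singular points, meet exactly three times. Then every neighborhood of the graph $h\cup u$ contains a curve that runs at most twice along each edge.
\end{lemma}

\begin{proof}
Two of the crossings have the same sign, and the loop in $h\cup u$ that they span can be perturbed to be transverse to the horizontal foliation. So a regular neighborhood $F$ of $h\cup u$ lies in no disk or once-punctured disk. If a component of $\partial F$ is essential, take it. Otherwise $S$ is obtained from $F$ by attaching disks and once-punctured disks. Since $\chi(F)=-1$ and $S$ supports a pseudo-Anosov map, $F$ is then a one-holed torus, and any embedded cycle of the graph will do.
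\end{proof}

For upper bounds we use a decomposition into zippered rectangles, as in Veech \cite{Veech}. If a rectangle $R$ has embedded interior, call a component of $\inte R\cap\inte fR$ \define{full} when it has the width of $R$ and the height of $fR$. Let $n(R)$ be the number of full components that contain a fixed point.

\begin{lemma}\label{lem:upper}
There are a rectangle $R$ with embedded interior and a prong system $V_0$ such that
\begin{enumerate}
\item $V_0$ contains the vertical sides of $R$ and misses its interior;
\item some vertical side of $R$ contains a singular point;
\item $N\le4|\chi|\,(n(R)+9)$ and $n(R)\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an initial segment of a horizontal prong, extend all vertical prongs until they hit it, and trim the segment back to the farthest point $z$ so obtained. Call the result $I$. Continue the vertical prong through $z$ until it hits $\inte I$, and let $V_0$ be the resulting prong system.

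The graph $I\cup V_0$ cuts $S$ into rectangles. The tips of $V_0$ divide the two sides of $I$ into at most $6|\chi|+2$ intervals, so there are at most $3|\chi|+1\le4|\chi|$ rectangles. All of them satisfy (1). They satisfy (2) because only one vertical side, which runs from $z$ to a tip, can lack a singular point.

Let $R$ be one of the rectangles. On a component of $\inte R\cap\inte fR$, the map $f^{-1}$ is affine and hyperbolic in the coordinates of $R$, so it has at most one fixed point. A component that is not full is bordered by an interval in which a horizontal side of $R$ meets $\inte fR$, or in which a vertical side of $fR$ meets $\inte R$. Each of these four sides is too short to pass through the other rectangle, so it contains at most two such intervals. Hence $\inte R$ contains at most $n(R)+8$ fixed points.

All fixed points on $I\cup V_0$ are singular, so there are at most $2|\chi|$ of them. The first inequality in (3) follows if we choose $R$ to maximize $n(R)$. The second holds because a full component has area $\operatorname{area}(R)/\lambda$.
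\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

The upper bound is Lemma~\ref{lem:upper}(3). For the lower bound, set
\[
D=132|\chi|(N+13),\qquad m=2\xi+1,
\]
and suppose that $\lambda\ge D^m$. Choose a vertical segment $u_1$ that has no singular points and is disjoint from $fu_1$. Scale the metric so that its length is $|u_1|=1$.

We construct vertical segments $u_1\supset u_2\supset\dots\supset u_{m+1}$ with $|u_a|\ge D^{1-a}$, and horizontal segments $h_1,\dots,h_m$, such that
\begin{enumerate}
\item[(i)] $h_a$ meets $u_a$ exactly three times;
\item[(ii)] $h_a$ is disjoint from $fu_1$ and from $fh_1,\dots,fh_{a-1}$;
\item[(iii)] $u_{a+1}$ is disjoint from $fh_a$.
\end{enumerate}

Suppose $u_a$ is given, with $a\le m$. Lemma~\ref{lem:return} with $r=2$ gives a nonsingular rectangle of degree at most $6$, whose horizontal cross-sections all satisfy (i), and which has a side $v_a\subset u_a$ of length
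\[
|v_a|\ge\frac{|u_a|}{22|\chi|}\ge 6(N+13)D^{-a}>\frac6\lambda .
\]
The preimage of $fu_1$ in this rectangle has total length at most $6|fu_1|=6/\lambda$. So a set of horizontal cross-sections of positive measure misses $fu_1$. Only countably many cross-sections meet $fh_1,\dots,fh_{a-1}$, so we can choose one, $h_a$, that satisfies (ii).

By Lemma~\ref{lem:fixed}, $fh_a$ meets $v_a$ at most $6(N+12)$ times. Hence $v_a\smallsetminus fh_a$ contains a compact segment $u_{a+1}$ of length at least $|v_a|/(6(N+13))\ge D^{-a}$. This completes the construction.

Put $G_a=h_a\cup u_a$. If $a<b$, then $G_b$ is disjoint from $fG_a$. Indeed, $h_b$ misses $fG_a$ by (ii), while $u_b$ misses $fh_a$ by (iii) and misses $fu_a$ by the choice of $u_1$. By (i) and Lemma~\ref{lem:curve}, there are curves $\gamma_a$ arbitrarily close to $G_a$. They satisfy
\[
i(\gamma_b,f\gamma_a)=0\quad\text{for } a<b.
\]
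Strong irreducibility gives $i(\gamma_a,f\gamma_a)>0$ for every $a$. Since $m>2\xi$, this contradicts Lemma~\ref{lem:ladder}. Therefore $\lambda<D^{2\xi+1}$, which is the lower bound. \qed

\section{Tools from subsurface projections}\label{sec:tools}

From now on $f$ is an arbitrary pseudo-Anosov map. We take $\lambda^+$ to be the horizontal foliation and $\lambda^-$ the vertical one.

\subsection{Domains and their order}

A \define{domain} is an isotopy class of connected essential subsurfaces, other than pairs of pants and peripheral annuli. Projection to its arc and curve graph $\AC(Y)$ is defined by lifting to the cover $S_Y$ associated to $Y$, and $d_Y$ is the diameter of a union of projections \cite{MM2}. Two arcs or curves of $Y$ that meet $n$ times are at distance $O(\log(n+2))$ if $Y$ is not an annulus \cite{Hempel}, and at distance at most $n+1$ if it is. If $Y$ is proper and $\gamma$ is a curve, then $d_Y(f^{\pm n}\gamma,\lambda^\pm)=O(1)$ for all large $n$.

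For a proper domain $Y$, put
\[
\omega(Y)=\begin{cases}\log d_Y(\lambda^+,\lambda^-)&\text{if $Y$ is an annulus,}\\ d_Y(\lambda^+,\lambda^-)&\text{otherwise.}\end{cases}
\]
Call $Y$ \define{large} if $d_Y(\lambda^+,\lambda^-)\ge L$, where $L=L(S)$ is chosen big enough for the arguments below. Two domains \define{overlap} if they are neither disjoint nor nested. Distinct domains of the same complexity are never nested; here the annuli form one complexity class. In particular, a proper domain $Y$ lies in $\D_f$ exactly when it overlaps $fY$.

\begin{theorem}[{\cite{Behrstock,BKMM}; see \cite[Section 3.4]{CLM}}]\label{thm:order}
There is $B=B(S)$ such that, for overlapping domains $Y,Z$ and a marking or filling lamination $\mu$,
\[
\min\{d_Y(\mu,\partial Z),\,d_Z(\mu,\partial Y)\}\le B .
\]
For overlapping large domains, write $Y<Z$ if $d_Y(\partial Z,\lambda^+)\le B$ and $d_Z(\partial Y,\lambda^-)\le B$. This is a strict partial order in which any two overlapping large domains are comparable.
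\end{theorem}

For large domains $Y$ and $Z$ we have $Y<f^nZ$ once $n$ is big. It follows that $Y<fY$ for every large $Y\in\D_f$, since otherwise $f^nY<Y$ for all $n>0$.

\begin{lemma}\label{lem:growth}
There is $\epsilon=\epsilon(S)>0$ with the following property. Let $x,y$ be multicurves whose projections to a large domain $Z$ lie within bounded distance of $\lambda^-$ and $\lambda^+$, respectively. Then
\[
i(x,y)\ge e^{\epsilon\omega(Z)}\max\{1,\,i(\partial Z,y)\}.
\]
\end{lemma}

\begin{proof}
Use geodesic representatives in a hyperbolic metric. If $Z$ is an annulus, represent it by the standard collar, outside which a geodesic in $S_Z$ twists a bounded amount. The set $y\cap Z$ has at least $\max\{1,i(\partial Z,y)/2\}$ essential components. Each is at distance at least $d_Z(\lambda^+,\lambda^-)-O(1)$ from an essential component of $x\cap Z$, and so crosses it at least $2e^{\epsilon\omega(Z)}$ times.
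\end{proof}

In the other direction we use Watanabe's version, for curves, of an estimate of Choi and Rafi \cite{CR}.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{Watanabe}}]\label{thm:watanabe}
For every sufficiently large $k$ and all curves $x,y$,
\[
\log i(x,y)\prec d_S(x,y)+\sum_Y[d_Y(x,y)]_k+\sum_A\log[d_A(x,y)]_k,
\]
with constants depending on $S$ and $k$. The sums run over the proper non-annular domains and over the annuli.
\end{theorem}

\subsection{Flat representatives}

\begin{theorem}[{\cite[Sections 2 and 5]{MT}}]\label{thm:flat}
A large domain $Y$ has a canonical open representative $Y^\flat\subset S$. It is bounded by flat geodesics, and its lifts to the universal cover are convex. If $Y$ is an annulus, then $Y^\flat$ is the maximal open flat cylinder. Otherwise $Y^\flat$ misses the flat cylinders parallel to $\partial Y$. Distinct disjoint domains have disjoint representatives.
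\end{theorem}

Since $f$ is affine, $(fY)^\flat=f(Y^\flat)$. A \define{crossing arc} of $Y$ is a horizontal or vertical segment without singular points, with interior in $Y^\flat$ and endpoints on its frontier. By convexity, horizontal and vertical crossing arcs represent the projections of $\lambda^+$ and $\lambda^-$ to a non-annular $Y$.

For annuli we need the following observation.
\begin{enumerate}
\item[($*$)] In the annular cover of any curve, a nonsingular horizontal leaf and a nonsingular vertical leaf meet at most twice outside the maximal open flat cylinder (which may be empty).
\end{enumerate}
Indeed, the leaves form no bigon, so three consecutive crossings cut out a quadrilateral with four right angles. By Gauss--Bonnet it is a rectangle. One of its diagonals is a regular closed geodesic through the middle crossing.

We project an arc that crosses a cylinder $Y^\flat$ to $\AC(Y)$ by extending it along horizontal rays. By ($*$), crossing arcs again project within bounded distance of $\lambda^\pm$. So in any large domain, every horizontal crossing arc meets every vertical one.

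\subsection{Train tracks}

Let $V$ be a prong system. A \define{tie} of $V$ is a horizontal segment that has endpoints on $V$ and does not cross $V$. The ties through the tips of $V$ cut $S\smallsetminus V$ into boundedly many rectangles, called \define{branches}. Slitting $S$ along $V$ and collapsing the ties gives a birecurrent train track $\tau(V)$, which carries $\lambda^-$. Lengthening $V$ changes $\tau(V)$ by slides and splits; see \cite{PH}. If several tips share a tie, a small change of lengths makes the track trivalent and moves its vertex cycles a bounded amount.

The vertex cycles of $\tau(V)$ have bounded weights and bounded intersection numbers. Together they cover every branch and fill $S$. We use them to define $d_Y(V,\cdot)$.

\begin{theorem}[{\cite[Theorem 5.5]{MMS}}]
Take a sliding and splitting sequence of birecurrent train tracks, and a domain $Y$ cut by a vertex cycle of the last track. The projections of the vertex cycles to $Y$ form an unparameterized quasi-geodesic, with constants depending only on $S$.
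\end{theorem}

Since $\AC(Y)$ is hyperbolic \cite{MM1}, it follows that for every domain $Y$ and all prong systems $V_1\subset V_2\subset V_3$,
\begin{equation}\label{eq:mono}
d_Y(V_1,V_2)+d_Y(V_2,V_3)\le d_Y(V_1,V_3)+O(1).
\end{equation}
For proper $Y$ we may replace $V_1$ by $\lambda^+$ or $V_3$ by $\lambda^-$, by applying \eqref{eq:mono} to $f^nV_1$ or $f^{-n}V_3$ with $n$ large.

\section{The general case}\label{sec:general}

Fix $K\ge L$. The right side of Theorem~\ref{thm:general} is
\[
\Sigma=\ell_S(f)+\sum_{\langle f\rangle Y\subset\D_f\smallsetminus\{S\}}[\omega(Y)]_K ,
\]
and every domain that contributes to it is large.

\subsection{The lower bound}

We first apply one step of the construction in Section~\ref{sec:proof} inside a single domain.

\begin{lemma}\label{lem:one}
If $Y\in\D_f$ is large, then $e^{\epsilon\omega(Y)}\max\{1,\,i(\partial Y,f\partial Y)\}\le C(N+1)$.
\end{lemma}

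\begin{proof}
For a path $\sigma$, let $\nu(\sigma)$ count its crossings with the boundary of $fY^\flat$, with multiplicity. Let $\alpha$ be a vertical crossing arc of $Y$ in a nonsingular leaf. Put $M=C_1(N+1)$, where $C_1=C_1(S)$ is chosen below. Since $Y<fY$, the projection of $f\partial Y$ to $Y$ is near $\lambda^+$.

Suppose first that $\nu(\alpha)\le M$. The boundary of $fY^\flat$ has at least $\max\{1,i(\partial Y,f\partial Y)/2\}$ essential lifts to $S_Y$. It suffices to show that each crosses $\alpha$ at least $2e^{\epsilon\omega(Y)}$ times, after decreasing $\epsilon$ if necessary. If $Y$ is not an annulus, each lift meets the convex core in a connected set, and we argue as in Lemma~\ref{lem:growth}. If $Y$ is an annulus, rescale the coordinates so that its core has holonomy $(1,1)$. By ($*$), horizontal crossing arcs have length $T=d_Y(\lambda^+,\lambda^-)+O(1)$. Each lift crosses the cylinder with slope $\pm\lambda^{-2}$, so it has horizontal extent at least $T/2$ there. It therefore meets $\alpha$ at least $T/2-1$ times.

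Now suppose that $\nu(\alpha)>M$. Choose a segment $u$ in the interior of $\alpha$ with $\nu(u)=M+O(1)$. Lemma~\ref{lem:return} with $r=4$ gives a rectangle of degree at most $10$ with a side $v\subset u$ such that $\nu(v)\ge M/C-C$. Let $h$ be a horizontal cross-section in a nonsingular leaf. It meets $u$ five times.

The segment $v$ contains at least $\nu(v)/2-1$ crossing arcs of $fY$. But $\#(v\cap fh)\le10(N+12)$ by Lemma~\ref{lem:fixed}. So if $C_1$ is big, $fh$ misses one of these arcs. Equivalently, $h$ misses a vertical crossing arc $\alpha'$ of $Y$.

It follows that $h$ contains no horizontal crossing arc of $Y$, so $h\cap Y^\flat$ has at most two components. One of them contains a segment $h_0$ that meets $u$ exactly three times. Thus $Y$ is not an annulus, for $h_0$ would wind around it twice and meet $\alpha'$. By ($*$) and Theorem~\ref{thm:flat}, the graph $h_0\cup u$ does not lie in a collar of $\partial Y$. So the proof of Lemma~\ref{lem:curve} gives a curve $\gamma$ that is essential and non-peripheral in $Y$, and runs at most twice along each edge of $h_0\cup u$. It misses $\alpha'$, so $d_Y(\gamma,\lambda^-)=O(1)$.

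Finally, $h_0$ contains no crossing arc of $fY$. Such an arc would miss the geodesic boundary of $Y^\flat$, giving $d_{fY}(\partial Y,\lambda^+)=O(1)$, contrary to $Y<fY$. Hence $\nu(h_0)=O(1)$, and
\[
i(\gamma,f\partial Y)\le2\nu(u)+O(1)\le2M+O(1).
\]
Now apply Lemma~\ref{lem:growth} in $Y$ with $x=\gamma$ and $y=f\partial Y$.
\end{proof}

\begin{proposition}\label{prop:lower}
$\Sigma\prec\log N$.
\end{proposition}

\begin{proof}
If $\ell_S(f)>1$, then $f$ is strongly irreducible. Also $\ell_S(f)\prec\log\lambda$, because $i(\gamma,f^n\gamma)$ grows like $\lambda^n$. So $\ell_S(f)\prec\log N$ by Theorem~\ref{thm:main}.

Call a chain of large domains $Z_0<Z_1<\dots<Z_r$ a \define{block} if $Z_r<fZ_0$. For a block and $1\le j\le r$, Lemma~\ref{lem:growth} gives
\[
i(\partial Z_{j-1},f\partial Z_0)\ge e^{\epsilon\omega(Z_j)}\max\{1,\,i(\partial Z_j,f\partial Z_0)\}.
\]
Chaining these inequalities and applying Lemma~\ref{lem:one} to $Z_0$, we obtain $\sum_{j=0}^r\omega(Z_j)\prec\log N$. It remains to show that any finite set of orbits of large domains in $\D_f$ has representatives covered by boundedly many blocks. We may assume that the domains all have the same complexity.

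Fix a large domain $Y_0$. Represent each orbit by its last member $Y$ with $Y\le Y_0$. Then no two representatives $Y,Z$ satisfy $fY\le Z$. Pairwise incomparable representatives are pairwise disjoint, so there are at most $\xi$ of them. By Dilworth's theorem, the representatives are covered by $\xi$ chains.

Cut each chain into blocks greedily: a block starts at the first unused domain $Y$ and includes all later $Z$ with $Z<fY$. Let $Y_1<\dots<Y_m$ be the first members of the blocks. For $a<b$ we cannot have $Y_b<fY_a$, since this would give $Y_{a+1}<fY_a$. Nor can we have $fY_a\le Y_b$. So $Y_b$ is disjoint from $fY_a$. Choose curves $\gamma_a\subset Y_a$ and $\delta_a\subset fY_a$ that intersect essentially. Lemma~\ref{lem:ladder} now gives $m\le2\xi$.
\end{proof}

\subsection{The upper bound}

Call a path \define{adapted} to a prong system $V$ if it consists of boundedly many segments, each either horizontal and disjoint from $V$, or vertical and contained in one branch. The next lemma says that the projection of $\tau(V)$ can be read off inside $Y^\flat$.

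\begin{lemma}\label{lem:adapted}
For every large domain $Y$ and prong system $V$, there is an essential arc or curve $\alpha$ of $Y^\flat$ that is adapted to $V$ and satisfies $d_Y(\alpha,V)=O(1)$.
\end{lemma}

\begin{proof}
Suppose first that each prong of $V$ and each tie meets $Y^\flat$ in boundedly many components. Draw a vertex cycle $x$ that cuts $Y$ as an adapted curve whose vertical segments run very close to $V$. Then $x\cap Y^\flat$ has boundedly many components.

If $Y$ is not an annulus, let $\alpha$ be an essential one. Either $\alpha=x$, or surgery of $\alpha$ along $\partial Y$ gives a curve of $Y$ that meets $x$ boundedly often. So $d_Y(\alpha,x)=O(1)$.

If $Y$ is an annulus, take a lift of $x$ joining the two ends of $S_Y$, and let $\alpha$ be a subarc of it that crosses the cylinder. The lift has boundedly many pieces outside the cylinder. No piece can make a full turn, because each side of the cylinder contains a singular point. If that point is a puncture, it blocks the way. Otherwise two of its horizontal prongs point out of the cylinder, and in the universal cover a path transverse to the horizontal foliation cannot cross both. So the lift meets the horizontal rays extending $\alpha$ boundedly often, and again $d_Y(\alpha,x)=O(1)$.

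In the remaining cases, some prong of $V$ or some tie contains a crossing arc. After a slight push, this arc is adapted, and we take it as $\alpha$.

If a prong contains a crossing arc, we must show that $d_Y(V,\lambda^-)=O(1)$. Shorten $V$ to a system $V'$ that still contains a crossing arc, but whose prongs each meet $Y^\flat$ in at most three components. No tie of $V'$ contains a crossing arc, since it would cross $V'$. So the first case applies to $V'$. The path it provides meets the crossing arc in $V'$ boundedly often. Hence $d_Y(V',\lambda^-)=O(1)$, and \eqref{eq:mono} gives the claim.

If a tie contains a crossing arc, lengthen $V$ gradually, and stop at a system $V'$ just before the ties cease to contain crossing arcs. A short lengthening cuts each tie boundedly often, so the ties of $V'$ meet $Y^\flat$ in boundedly many components. The prongs of $V'$ contain no crossing arc. As before, the first case gives $d_Y(V',\lambda^+)=O(1)$, and \eqref{eq:mono} gives $d_Y(V,\lambda^+)=O(1)$.
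\end{proof}

The two prong systems in the next proof play the role of the pocket between a veering edge and its image in \cite[Section 4.4]{AFT}.

\begin{proposition}\label{prop:upper}
$\log N\prec\Sigma$, with constants depending on $S$ and $K$.
\end{proposition}

\begin{proof}
Take $R$ and $V_0$ from Lemma~\ref{lem:upper}. We may assume that $n=n(R)$ is big, and we must bound $\log n$. Let $v$ be a vertical side of $R$ that contains a singular point. Let $h$ be the horizontal cross-section through a fixed point in a full component, so that $h\subset fh$.

Extend each vertical prong until it first hits $\inte h$, and call the resulting system $U$. Then $v\subset V_0\subset U$ and $fU\subset U$. The endpoints of $h$ lie on $U$, so the complement of $h\cup U$ consists of rectangles with horizontal sides in $h$. Since $v$ is a union of initial segments of prongs,
\[
W'=fU\qquad\text{and}\qquad W=fU\cup v
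\]
are prong systems. They satisfy $W'\subset W\subset U=f^{-1}W'$.

\smallskip
\emph{Step 1: there are vertex cycles $x$ of $\tau(W)$ and $y$ of $\tau(W')$ with $i(x,y)\ge n/C$.}
The segment $fh$ is a tie of $W'$ and meets $v$ at least $n/2$ times. So it passes through some branch of $W$ adjacent to $v$ at least $n/C$ times. Let $x$ be a vertex cycle that runs over this branch. Then $x$ is carried by $\tau(W')$ with total weight at least $n/C$.

On the cone of nonzero measures on $\tau(W')$, consider the total weight and the largest intersection number with a vertex cycle. Both functions are continuous, homogeneous and positive, so their ratio is bounded. The bound is uniform because $S$ has finitely many train tracks up to homeomorphism. This gives $y$.

\smallskip
Call a proper domain $Y$ \define{active} if $d_Y(W',W)\ge k$, where $k$ is big in terms of $S$ and $K$. By \eqref{eq:mono},
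\begin{equation}\label{eq:active}
d_Y(W',W)\le d_Y(\lambda^+,\lambda^-)+O(1),
\end{equation}
so an active domain is large and has $\omega(Y)\ge K$.

\smallskip
\emph{Step 2: every active domain $Y$ lies in $\D_f$.}
Lemma~\ref{lem:adapted} gives paths $\alpha$ and $\alpha'$ in $Y^\flat$, adapted to $W$ and $W'$. We may take them to be transverse. They cross many times, where ``many'' tends to infinity with $k$. A horizontal segment of $\alpha$ misses $W'$, so it meets each vertical segment of $\alpha'$ at most twice. Hence some vertical segment $v^*\subset\alpha$ crosses some horizontal segment $h^*\subset\alpha'$ many times.

The segment $v^*$ lies in one branch of $W$, so $h^*$ crosses $W$ many times. Since $h^*$ misses $W'$, it crosses $v$ many times. It therefore contains a horizontal cross-section of $R$.

The segment $h^*$ lies in $fh$ or in one complementary rectangle of $fh\cup W'$. So $v^*$ crosses $fh$ many times, and therefore contains a vertical cross-section of $fR$.

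Thus $fY^\flat$ contains a horizontal cross-section of $fR$, and $Y^\flat$ contains a vertical one. These meet, so $Y\in\D_f$ by Theorem~\ref{thm:flat}.

\smallskip
\emph{Step 3: each orbit contains at most two active domains.}
Suppose that $Y$ and $f^jY$ are active, with $j\ge2$. In the sequence
\[
W'\subset W\subset U\subset f^{-1}U\subset f^{-j}W'\subset f^{-j}W,
\]
the first two terms are at least $k$ apart in $Y$, and so are the last two. By \eqref{eq:mono}, both $U$ and $f^{-1}U$ are at least $k-O(1)$ from each of $\lambda^\pm$ in $Y$. So $U$ is far from $\lambda^\pm$ in both $Y$ and $fY$. Since $Y<fY$, both $d_Y(U,f\partial Y)$ and $d_{fY}(U,\partial Y)$ are at least $k-O(1)$. This contradicts Theorem~\ref{thm:order}.

\smallskip
To finish, apply \eqref{eq:mono} with $Y=S$ to $W'\subset W\subset f^{-1}W'\subset f^{-2}W'\subset\cdots$. This gives
\[
j\big(d_S(W',W)-O(1)\big)\le d_S(W',f^{-j}W')\quad\text{for all } j\ge1,
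\]
so $d_S(x,y)\le\ell_S(f)+O(1)$. Now apply Theorem~\ref{thm:watanabe} to $x$ and $y$. Only active domains contribute to its sums. By Steps 2 and 3 and \eqref{eq:active}, their total contribution is at most $C\Sigma$. With Step 1 we conclude that $\log N\prec\log n\prec\log i(x,y)\prec\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper}.
\end{proof}

\end{document}
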